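\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\rsc}{\varrho_{sc}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The sine kernel for Wigner matrices with a small Gaussian component:\\
a proof by free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erd\H os, Ram\'{\i}rez, Schlein and Yau
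on the sine kernel for Hermitian Wigner matrices with a Gaussian component of
variance $N^{-3/4+\beta}$. We view the square root of the joint eigenvalue
density as a wave function of $N$ fermions. Wigner's moment method shows that
its energy is close to the ground state energy, and the Pauli principle then
determines its two point function. Neither a local semicircle law nor Dyson's
Brownian motion is used.
\end{abstract}

\section{Introduction}

The spectrum of a large Hermitian matrix with independent entries is universal
on two scales. Globally it follows the semicircle law, which Wigner \cite{W}
proved by counting closed walks. On the scale of the eigenvalue spacing, the
correlations in the bulk are given by the sine kernel. For the {\it Gaussian
Unitary Ensemble} (GUE) this is a computation with Hermite functions due to
Gaudin, Mehta and Dyson, see \cite{M}. That computation starts from the joint
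density of the eigenvalues, for which a general {\it Wigner matrix} has no
comparable formula.

Johansson \cite{J}, building on work of Br\'ezin and Hikami \cite{BH}, obtained
the sine kernel for Wigner matrices with a GUE component of order one.
Erd\H os, Ram\'{\i}rez, Schlein and Yau \cite{ERSY} lowered the variance of this
component to $N^{-3/4+\beta}$, for regular entry distributions and after an
average in the energy. They first bound the Dirichlet form of the eigenvalue
density, using an entropy estimate along Dyson's Brownian motion. They then
condition on the eigenvalues outside a small window and analyze the orthogonal
polynomials of the conditioned measure. Both parts rely on the local semicircle
law and on level repulsion \cite{ESY1}.

Several other proofs, of more general statements, are now available. The shortest
classical route is probably that of Erd\H os, P\'ech\'e, Ram\'{\i}rez, Schlein and
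Yau \cite{EPRSY}, who insert the local semicircle law into a saddle point analysis
of Johansson's contour integral. One can also use the four moment theorem of Tao
and Vu \cite{TV1}, or the local relaxation flow \cite{ESY2, EY}. Recently,
Himwich \cite{Hi} analyzed a kernel obtained by adding Gaussian rows and columns,
and Bourgade and Huang \cite{BoH} showed that the sine process is the only
solution of the bulk loop equations. For Wigner matrices, each of these methods
takes a local law as input and needs a substantial second argument to identify
the limit.

The point of this paper is that for the theorem of \cite{ERSY} Wigner's count of
closed walks is already enough. The GUE eigenvalue density is the square of the
ground state of $N$ free fermions in a harmonic potential. The Dirichlet form of
any other eigenvalue density is the excitation energy of another state of the
same fermions. If this energy is $o(N^2)$, then all but $o(N)$ of the fermions
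stay in their ground state orbitals, and the averaged local statistics do not
change. The trivial bound on the energy is $O(N^2)$, so we need only an
arbitrarily small gain, and a global computation provides it.

The ingredients have the following origins. The Dirichlet form was introduced as
the measure of distance to the GUE in \cite{ERSY}. The fermionic description of
the GUE is classical \cite{Su, BIPZ}. Lemma \ref{lm:score} is an instance of the
contraction of Fisher information under a map, see e.g.\ \cite{St}.
Lemma \ref{lm:mom} is a small variant of the asymptotic freeness of Wigner
matrices \cite{Dyk}. Proposition \ref{prop:two} is in the spirit of the
correlation estimates of Bach \cite{Ba} and of Graf and Solovej \cite{GS} in
Hartree--Fock theory. We do not know of earlier work that combines these ideas to
prove universality. Our argument uses the complex Hermitian symmetry, the
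regularity of the entries and the energy average, all of which are part of the
theorem of \cite{ERSY}. It does not replace the methods above where these
features are absent.

\section{Main theorem and conditions}

Let $H$ be an $N\times N$ Hermitian matrix with entries
$$
 H_{jk}=N^{-1/2}(x_{jk}+iy_{jk})\quad (j<k),\qquad H_{jj}=N^{-1/2}x_{jj},
$$
where all the real variables are independent and centered. The off-diagonal ones
have a common law $\nu$ of variance $\frac12$, and the diagonal ones have a common
law $\wt\nu$ of variance $1$. Both laws may depend on $N$. We call $H$ a Wigner
matrix. It has a Gaussian component of variance $s^2\in(0,1]$ if
\begin{equation}\label{HN}
 H=(1-s^2)^{1/2}\wh H+sV,
\end{equation}
where $\wh H$ is a Wigner matrix and $V$ is an independent GUE matrix with entries
of variance $1/N$. In that case $\nu$ and $\wt\nu$ have smooth positive densities,
which we call $h$ and $\wt h$.

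We impose three conditions, with positive constants independent of $N$.
\begin{itemize}
\item For every probability density $u>0$ with respect to $\nu$,
\begin{equation}\label{lsi}
 \int u\log u\,\rd\nu\le S_0\int|\nabla\sqrt u|^2\,\rd\nu .
\end{equation}
\item The Fourier transform of $h$ satisfies
\begin{equation}\label{four}
 |\wh h(t)|\le C_0(1+\omega t^2)^{-9}.
\end{equation}
\item The diagonal law satisfies
\begin{equation}\label{diag}
 \int e^{\delta_0x^2}\,\rd\wt\nu(x)\le D_0 .
\end{equation}
\end{itemize}
These are conditions (2.4)--(2.6) of \cite{ERSY}, except that we drop their
additional bound on the Fourier transform of $h\Delta\log h$. (The Fourier
transform is written there in two variables, corresponding to the real and
imaginary parts of an entry. Setting one of them to zero gives \eqref{four}.)

Let $p(\bla)$, $\bla=(\la_1,\dots,\la_N)$, be the symmetric probability density
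of the unordered eigenvalues of $H$. Let $p^{(2)}$ be its marginal in two
variables, and let $\rsc(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. For $|E|<2$ set
$$
 p^{(2)}_E(a,b):=\frac1{\rsc(E)^2}\,
 p^{(2)}\Big(E+\frac a{N\rsc(E)},\,E+\frac b{N\rsc(E)}\Big).
$$
Our goal is Theorem 2.1 of \cite{ERSY}.

\begin{theorem}\label{thm:main}
Let $\beta,\kappa>0$. Let $H$ be given by \eqref{HN} with $s^2=N^{-3/4+\beta}$,
and assume \eqref{lsi}--\eqref{diag}. Let $|E_0|<2-\kappa$ and
$O(a,b)=O_1(a-b)\,O_2(\frac{a+b}2)$, where $O_1,O_2\in C_c^\infty(\RR)$,
$O_2\ge0$ and $\int O_2=1$. Then
\begin{equation}\label{eq:main}
 \lim_{\delta\to0}\lim_{N\to\infty}\frac1{2\delta}\int_{E_0-\delta}^{E_0+\delta}\rd E
 \iint O(a,b)\,p^{(2)}_E(a,b)\,\rd a\,\rd b
 =\int O_1(u)\Big[1-\Big(\frac{\sin\pi u}{\pi u}\Big)^2\Big]\rd u .
\end{equation}
\end{theorem}

The hypotheses enter only through the following lemma. Its proof is a calculus
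exercise in one variable and is given in Appendix \ref{sec:app}.

\begin{lemma}\label{lm:cond}
Under the assumptions of Theorem \ref{thm:main},
\begin{equation}\label{fisher}
 \sup_N\int|x|^k\Big(h+\wt h+\frac{(h')^2}h\Big)\rd x<\infty
 \quad\text{for all }k\ge0,
 \qquad\quad \int\frac{(\wt h')^2}{\wt h}\,\rd x=o(N).
\end{equation}
\end{lemma}

Under \eqref{fisher} we obtain convergence in $L^1$, which is stronger than
\eqref{eq:main}. (For $L^1$ convergence at a fixed energy under other regularity
assumptions, see \cite{TV2}.)

\begin{theorem}\label{thm:L1}
Let $H$ be a Wigner matrix such that $\nu$ and $\wt\nu$ have positive $C^1$
densities $h$ and $\wt h$ satisfying \eqref{fisher}. Then for every compact
interval $I\subset(-2,2)$ and every $M>0$,
\begin{equation}\label{eq:L1}
 \lim_{N\to\infty}\int_I\rd E\iint_{[-M,M]^2}
 \Big|p^{(2)}_E(a,b)-1+\Big(\frac{\sin\pi(a-b)}{\pi(a-b)}\Big)^2\Big|\,\rd a\,\rd b=0 .
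\end{equation}
\end{theorem}

{\it Conventions.} Positive constants $C,c$ never depend on $N$, and their values
are not fixed. Sections \ref{sec:dir} and \ref{sec:ferm} are written under the
assumptions of Theorem \ref{thm:L1}.

\subsection{Outline of the proof}

Let $\mu$ be the law of the unordered GUE eigenvalues, and write the eigenvalue
law of $H$ as $f\mu$. The proof is organized around the quantity
\begin{equation}\label{def:E}
 \cE:=\frac1N\int|\nabla\sqrt f|^2\,\rd\mu ,
\end{equation}
which is twice the Dirichlet form used in \cite{ERSY}.

\medskip
{\it Step 1.} In Section \ref{sec:dir} we prove that $\cE=o(N^2)$. The logarithmic
gradient of the density of $H$ relative to the GUE is $NW$, where $W$ is again a
matrix with independent entries. Only the diagonal of $W$ in the eigenbasis of
$H$ contributes to $\cE$. Since $H$ has the same first two moments as the GUE,
the entries of $W$ are uncorrelated with those of $H$. The moment method then
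shows that this diagonal carries a vanishing part of $\Tr W^2$.

\medskip
{\it Step 2.} In Section \ref{sec:ferm} we write $p=\psi^2$ with an antisymmetric
function $\psi$, whose excitation energy in the harmonic oscillator is at most
$\cE$. Exciting $r$ fermions costs at least $r^2$. The anticommutation relations
turn this into an $L^1$ bound, near the diagonal, on the difference between
$p^{(2)}$ and its GUE counterpart.

\medskip
The theorems follow in Section \ref{sec:proof} by a change of variables.

\section{The Gaussian ensemble}\label{sec:gue}

We collect the classical facts that we use, see \cite{M, D, AGZ}. Let
$\varphi_0,\varphi_1,\dots$ be the Hermite functions obtained by orthonormalizing
$x^ke^{-Nx^2/4}$, $k\ge0$. They form a basis of $L^2(\RR)$ and satisfy
\begin{equation}\label{osc}
 -N^{-1}\varphi_k''+\tfrac14Nx^2\varphi_k=(k+\tfrac12)\varphi_k .
\end{equation}
For a set $S$ of $N$ nonnegative integers, define the Slater determinant
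$$
 \psi_S(\bla):=(N!)^{-1/2}\det\big(\varphi_k(\la_j)\big)_{k\in S,\;1\le j\le N}.
$$
These functions form an orthonormal basis of the antisymmetric functions in
$L^2(\RR^N)$. Put $J_0:=\{0,\dots,N-1\}$ and $\psi_0:=\psi_{J_0}$.

A GUE matrix has the law of $U\Lambda U^*$, where $\Lambda=\mathrm{diag}(\bla)$,
the vector $\bla$ has law $\mu=\psi_0^2\,\rd\bla$, and $U$ is an independent Haar
unitary. The two point marginal of $\mu$ is $Q(x,y)/(N(N-1))$, where
$$
 Q(x,y):=K(x,x)K(y,y)-K(x,y)^2,\qquad K(x,y):=\sum_{k<N}\varphi_k(x)\varphi_k(y).
$$
Finally, for fixed $|E|<2$ and $a,b\in\RR$,
\begin{equation}\label{sine}
 \lim_{N\to\infty}\frac1{N\rsc(E)}K\Big(E+\frac a{N\rsc(E)},E+\frac b{N\rsc(E)}\Big)
 =\frac{\sin\pi(a-b)}{\pi(a-b)} .
\end{equation}

\section{Bound on the Dirichlet form}\label{sec:dir}

\begin{proposition}\label{prop:dir}
We have $\cE=o(N^2)$.
\end{proposition}

\subsection{The score matrix}

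Let $e_{jk}$ be the matrix units. The matrices $e_{jj}$, $(e_{jk}+e_{kj})/\sqrt2$
and $i(e_{jk}-e_{kj})/\sqrt2$, $j<k$, form an orthonormal basis $(T_\al)$ of the
real space of Hermitian matrices with inner product $\Tr AB$. In this basis
$H=N^{-1/2}\sum_\al X_\al T_\al$, where the $X_\al$ are independent with mean zero
and variance one. The GUE corresponds to standard Gaussian $X_\al$. Let $h_\al$ be
the density of $X_\al$, which is $\wt h$ or a dilation of $h$. Define
$$
 \xi_\al:=X_\al+\frac{h_\al'(X_\al)}{h_\al(X_\al)},\qquad
 W=W(H):=N^{-1/2}\sum_\al\xi_\al T_\al .
$$
By \eqref{fisher} and the Schwarz inequality, $h_\al'$ and $xh_\al'$ are
integrable. Their integrals are $0$ and $-1$, so
\begin{equation}\label{orth}
 \EE\,\xi_\al=0,\qquad \EE\,\xi_\al X_\al=0,\qquad
 \EE\,\xi_\al^2=\int\frac{(h_\al')^2}{h_\al}-1 .
\end{equation}

\begin{lemma}\label{lm:score}
The function $f$ is symmetric, positive and $C^1$. If $u_1,\dots,u_N$ are the
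normalized eigenvectors of $H$, then
$$
 \cE\le\frac N4\,\EE\sum_j\langle u_j,Wu_j\rangle^2 .
$$
\end{lemma}

{\it Proof.} The density of $H$ with respect to the GUE is the positive $C^1$
function $F(H)=\prod_\al\sqrt{2\pi}\,e^{X_\al^2/2}h_\al(X_\al)$. Since
$X_\al=\sqrt N\Tr HT_\al$, we have $\nabla F=NFW$. Give the pair $(U,\bla)$ the law
$F(U\Lambda U^*)\,\rd U\,\mu(\rd\bla)$, where $\rd U$ is the Haar measure. Then
$U\Lambda U^*$ has the law of $H$, and its eigenvectors are the columns $u_j$ of
$U$. Hence
$$
 f(\bla)=\int F(U\Lambda U^*)\,\rd U,\qquad
 \partial_jf(\bla)=N\int F\,\langle u_j,Wu_j\rangle\,\rd U,
$$
where $F$ and $W$ are evaluated at $U\Lambda U^*$. The first formula gives the
stated properties of $f$. By the Schwarz inequality,
$$
 (\partial_j\sqrt f)^2=\frac{(\partial_jf)^2}{4f}
 \le\frac{N^2}4\int F\,\langle u_j,Wu_j\rangle^2\,\rd U .
$$
Sum over $j$ and integrate with respect to $\mu$. \qed

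\subsection{Mixed moments}

Write $W=W^d+W^o$, where $W^d$ is the diagonal part of $W$ in the standard basis.
The number $\sigma^2:=N\,\EE|W_{12}|^2$ is bounded uniformly in $N$ by
\eqref{fisher} and \eqref{orth}.

\begin{lemma}\label{lm:mom}
For fixed polynomials $A$ and $B$,
$$
 \frac1N\,\EE\Tr W^oA(H)W^oB(H)
 =\sigma^2\Big(\int A\rsc\Big)\Big(\int B\rsc\Big)+O(N^{-1/2}).
$$
\end{lemma}

{\it Proof.} By linearity we take $A=x^m$ and $B=x^n$. Expand the trace as a sum
over closed walks on $\{1,\dots,N\}$ with $\ell=m+n+2$ steps. Two specified steps
carry an entry of $W^o$, and the others carry an entry of $H$. Each product
contains only two entries of $W^o$, so its expectation is $O(N^{-\ell/2})$ by
\eqref{fisher}.

The pairs $(H_{jk},W^o_{jk})$, $j\le k$, are independent and centered. Thus a walk
contributes only if it uses each of its unoriented edges, loops included, at least
twice. Such a walk has at most $\ell/2$ edges, and so at most $\ell/2+1$ vertices.
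After division by $N$, the walks with fewer than $\ell/2+1$ vertices contribute
$O(N^{-1/2})$ in total.

A walk with exactly $\ell/2+1$ vertices runs around a tree and crosses each edge
once in each direction. Matching the two crossings of each edge gives a
noncrossing pairing of the $\ell$ steps, and each noncrossing pairing comes from
$N(N-1)\cdots(N-\ell/2)$ walks. For $j\ne k$ we have, by \eqref{orth},
$$
 \EE\,H_{jk}H_{kj}=N^{-1},\qquad \EE\,W_{jk}H_{kj}=0,\qquad
 \EE\,W_{jk}W_{kj}=\sigma^2N^{-1}.
$$
A pairing therefore contributes $\sigma^2+O(N^{-1})$ if it matches the two $W^o$
steps with each other, and zero otherwise. In the first case the rest of the
pairing consists of a noncrossing pairing of $m$ steps and one of $n$ steps. The
number of noncrossing pairings of $m$ points is $\int x^m\rsc$, and the lemma
follows. \qed

{\it Proof of Proposition \ref{prop:dir}.} By Lemma \ref{lm:score}, it suffices to
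show that $\EE\sum_j\langle u_j,Wu_j\rangle^2=o(N)$. We may treat $W^d$ and $W^o$
separately. For the first, \eqref{orth} and \eqref{fisher} give
$$
 \EE\sum_j\langle u_j,W^du_j\rangle^2\le\EE\Tr(W^d)^2
 \le\int\frac{(\wt h')^2}{\wt h}=o(N).
$$

For the second we use the Chebyshev polynomials
$P_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$, which are orthonormal with
respect to $\rsc$. The polynomial identity $P_k^2-P_{k-1}P_{k+1}=1$ gives
$P_{k-1}^2+P_k^2+P_{k+1}^2\ge1$ on all of $\RR$. Hence $\sum_{k=0}^{3n-1}P_k^2\ge n$
for every $n\ge1$. Fix $n$ and consider the Hermitian matrix
$$
 Z:=\sum_{k=0}^{3n-1}P_k(H)W^oP_k(H),\qquad
 \langle u_j,Zu_j\rangle=\langle u_j,W^ou_j\rangle\sum_{k=0}^{3n-1}P_k(\la_j)^2 .
$$
Lemma \ref{lm:mom} with $A=B=P_kP_l$ yields
$$
 \frac{n^2}N\,\EE\sum_j\langle u_j,W^ou_j\rangle^2\le\frac1N\,\EE\Tr Z^2
 =\sigma^2\sum_{k,l=0}^{3n-1}\Big(\int P_kP_l\,\rsc\Big)^2+o(1)=3n\sigma^2+o(1).
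$$
Divide by $n^2$, let $N\to\infty$, and then let $n\to\infty$. \qed

\section{Free fermions}\label{sec:ferm}

In this section we use only that $f$ is a symmetric, positive, $C^1$ probability
density with respect to $\mu$. Set $\e:=\sqrt{\cE}/N$.

\begin{proposition}\label{prop:two}
There is an absolute constant $C$ such that, if $\e\le1$, then for every $R>0$
$$
 \iint_{|x-y|\le R/N}\big|N(N-1)\,p^{(2)}(x,y)-Q(x,y)\big|\,\rd x\,\rd y
 \le CRN\sqrt\e .
$$
\end{proposition}

\subsection{The excitation energy}

The function $\psi:=\sqrt f\,\psi_0$ is antisymmetric and $\psi^2=p$. Expand it as
$\psi=\sum_Sc_S\psi_S$, with real coefficients and $\sum_Sc_S^2=1$. By \eqref{osc},
the operator $\cH:=-N^{-1}\Delta+\frac14N|\bla|^2-\frac12N^2$ satisfies
$$
 \cH\psi_S=e(S)\psi_S,\qquad e(S):=\sum_{k\in S}k-\sum_{k\in J_0}k\ \ge0 .
$$

\begin{lemma}\label{lm:energy}
We have $\sum_Sc_S^2\,e(S)\le\cE=\e^2N^2$.
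\end{lemma}

{\it Proof.} Let $w\in C^1_c(\RR^N)$ be real and symmetric. Then $w\psi_0$ is
antisymmetric and lies in the form domain of $\cH$. Using
$|\nabla(w\psi_0)|^2=|\nabla w|^2\psi_0^2+\nabla(w^2\psi_0)\cdot\nabla\psi_0$, an
integration by parts and $\cH\psi_0=0$, we get
$$
 \sum_Se(S)\langle\psi_S,w\psi_0\rangle^2
 =\int\Big[\frac{|\nabla(w\psi_0)|^2}N
 +\Big(\frac{N|\bla|^2}4-\frac{N^2}2\Big)(w\psi_0)^2\Big]\rd\bla
 =\frac1N\int|\nabla w|^2\,\rd\mu .
$$
Take $w=\chi(\bla/L)\sqrt f$, where $\chi$ is a smooth radial cutoff equal to one
near the origin. As $L\to\infty$ the right side tends to $\cE$, and
$\langle\psi_S,w\psi_0\rangle\to c_S$. Fatou's lemma gives the claim. \qed

\subsection{Particles and holes}

For an antisymmetric $\Phi\in L^2(\RR^n)$, the annihilation operators are defined by
$$
 (a_k\Phi)(\la_2,\dots,\la_n):=\sqrt n\int\varphi_k(x)\,\Phi(x,\la_2,\dots,\la_n)\,\rd x .
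$$
Thus $a_k$ deletes the orbital $k$ from a Slater determinant, up to a sign, and
gives zero if that orbital is absent. In particular
$\|a_k\psi\|^2=\sum_{S\ni k}c_S^2$. On the direct sum over $n\ge0$ of the
antisymmetric spaces, these operators obey the canonical anticommutation relations
$$
 a_ka_l+a_la_k=0,\qquad a_ka_l^*+a_l^*a_k=\delta_{kl}.
$$
We group the orbitals into the ground state block $J_0$ and the dyadic blocks
$J_m:=\{k: 2^{m-1}N\le k<2^mN\}$, $m\ge1$, and put
$b_m(x):=\sum_{k\in J_m}\varphi_k(x)a_k$. Then
\begin{equation}\label{car}
 b_m(y)b_l(x)=-b_l(x)b_m(y),\qquad
 b_m(x)b_m(y)^*+b_m(y)^*b_m(x)=\sum_{k\in J_m}\varphi_k(x)\varphi_k(y).
\end{equation}

\begin{lemma}\label{lm:ph}
(i) For all $x\in\RR$ and $m\ge0$, the operator norm of $b_m(x)$ satisfies
\begin{equation}\label{pauli}
 \|b_m(x)\|^2\le\sum_{k\in J_m}\varphi_k(x)^2\le2^{m/2}N .
\end{equation}
In particular $|K(x,y)|\le N$.

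(ii) If $\e\le1$, then
\begin{equation}\label{few}
 \int\|b_0(x)^*\psi\|^2\,\rd x\le\e N,\qquad
 \int\|b_m(x)\psi\|^2\,\rd x\le2^{2-m}\e N\quad(m\ge1).
\end{equation}
\end{lemma}

{\it Proof.} (i) The first inequality follows from \eqref{car} with $x=y$. For the
second, fix $x$ and let $v:=\sum_{k\in J_m}\varphi_k(x)\varphi_k$. The sum to be
bounded equals both $v(x)$ and $\|v\|_2^2$. By \eqref{osc} we have
$\|v'\|_2^2\le2^mN^2\|v\|_2^2$. Hence
$$
 v(x)^2\le\int|vv'|\le\|v\|_2\|v'\|_2\le2^{m/2}N\,v(x).
$$

(ii) Let $r(S):=|J_0\setminus S|=|S\setminus J_0|$ be the number of holes of $S$.
For a given value $r$, the energy is smallest when $N-r,\dots,N-1$ are replaced by
$N,\dots,N+r-1$. Thus $e(S)\ge r(S)^2$. By orthonormality of the $\varphi_k$, the
Schwarz inequality and Lemma \ref{lm:energy},
$$
 \int\|b_0(x)^*\psi\|^2\,\rd x=\sum_{k\in J_0}\big(1-\|a_k\psi\|^2\big)
 =\sum_Sc_S^2\,r(S)\le\e N .
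$$
For $m\ge1$ we have
$$
 2^{m-1}N\,|S\cap J_m|\le\sum_{k\in S\setminus J_0}k
 =e(S)+\sum_{k\in J_0\setminus S}k\le e(S)+Nr(S).
$$
The average of the right side with the weights $c_S^2$ is at most
$\e^2N^2+\e N^2\le2\e N^2$. Since
$\int\|b_m(x)\psi\|^2\,\rd x=\sum_Sc_S^2\,|S\cap J_m|$, this proves \eqref{few}. \qed

\subsection{The two point function}

{\it Proof of Proposition \ref{prop:two}.} Regard
$\Psi(x,y):=\sqrt{N(N-1)}\,\psi(x,y,\cdot)$ as a function on $\RR^2$ with values
in $L^2(\RR^{N-2})$. Then $\|\Psi(x,y)\|^2=N(N-1)\,p^{(2)}(x,y)$. The coefficient
of $\varphi_k(x)\varphi_{k'}(y)$ in the Hermite expansion of $\Psi$ is
$a_{k'}a_k\psi$. Therefore, with convergence in $L^2$,
$$
 \Psi=\sum_{l,m\ge0}\Psi_{lm},\qquad \Psi_{lm}(x,y):=b_m(y)b_l(x)\psi .
$$
Let $\Sigma:=\{(x,y):|x-y|\le R/N\}$, and let $\|\cdot\|_\Sigma$ be the $L^2$ norm
over this strip.

\medskip
{\it Step 1. The excited blocks are negligible.} Let $l\le m$ and $m\ge1$. By
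\eqref{car} and \eqref{pauli},
$\|\Psi_{lm}(x,y)\|^2\le2^{l/2}N\|b_m(y)\psi\|^2$. Integrating first in $x$ and
then in $y$, and using \eqref{few}, we find
$$
 \|\Psi_{ml}\|_\Sigma^2=\|\Psi_{lm}\|_\Sigma^2
 \le2^{l/2}N\cdot\frac{2R}N\cdot2^{2-m}\e N\le8\cdot2^{-m/2}R\e N .
$$
Since $\sum_{m\ge1}(2m+1)2^{-m/4}<\infty$, the triangle inequality gives
$\|\Psi-\Psi_{00}\|_\Sigma\le C\sqrt{R\e N}$. Moreover
$\|\Psi_{00}(x,y)\|^2\le NK(x,x)$ by \eqref{pauli}, so
$\|\Psi_{00}\|_\Sigma^2\le2RN$. By the Schwarz inequality,
\begin{equation}\label{step1}
 \iint_\Sigma\Big|\|\Psi(x,y)\|^2-\|\Psi_{00}(x,y)\|^2\Big|\,\rd x\,\rd y
 \le CRN\sqrt\e .
\end{equation}

{\it Step 2. The ground state block gives $Q$.} Write $A=b_0(x)$, $B=b_0(y)$ and
$q(x):=\|b_0(x)^*\psi\|^2$. From \eqref{car} we have
$$
 \|BA\psi\|^2=K(y,y)\|A\psi\|^2-\|B^*A\psi\|^2,\qquad
 \|A\psi\|^2=K(x,x)-q(x),
$$
and $B^*A\psi=K(x,y)\psi-AB^*\psi$. Combining these three identities,
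$$
 \|\Psi_{00}(x,y)\|^2-Q(x,y)
 =-K(y,y)\,q(x)+2K(x,y)\langle A^*\psi,B^*\psi\rangle-\|AB^*\psi\|^2 .
$$
Since $|K|\le N$ and $\|A\|^2\le N$, the right side is at most $2N(q(x)+q(y))$ in
absolute value. By \eqref{few}, its absolute value has integral at most $8RN\e$
over $\Sigma$. Together with \eqref{step1}, this proves the proposition. \qed

\section{Proof of the Main Theorem}\label{sec:proof}

{\it Proof of Theorem \ref{thm:L1}.} Let $p_*^{(2)}:=Q/(N(N-1))$ be the GUE two
point function. It is bounded by $2$, because $|K|\le N$. By \eqref{sine} and
dominated convergence, \eqref{eq:L1} holds for the GUE. It remains to estimate the
difference $G:=|p^{(2)}-p_*^{(2)}|$.

Let $R:=2M/\min_I\rsc$. For fixed $E\in I$ substitute $x=E+a/(N\rsc(E))$ and
$y=E+b/(N\rsc(E))$, so that $\rsc(E)^{-2}\,\rd a\,\rd b=N^2\,\rd x\,\rd y$. If
$|a|,|b|\le M$, then $x$ and $y$ are both within $R/(2N)$ of $E$. Hence
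$|x-y|\le R/N$, and for given $x$ the energy $E$ is confined to an interval of
length $R/N$. Integrating over $E$ first, we obtain
$$
 \int_I\rd E\iint_{[-M,M]^2}\frac{G(x,y)}{\rsc(E)^2}\,\rd a\,\rd b
 \le RN\iint_{|x-y|\le R/N}G(x,y)\,\rd x\,\rd y\le CR^2\sqrt\e .
$$
The last inequality is Proposition \ref{prop:two}. It applies for large $N$,
because $\e\to0$ by Proposition \ref{prop:dir}. This proves \eqref{eq:L1}. \qed

{\it Proof of Theorem \ref{thm:main}.} By Lemma \ref{lm:cond}, we may apply
Theorem \ref{thm:L1} with $I=[E_0-\delta,E_0+\delta]$ for any $\delta<\kappa$. The
observable $O$ is bounded and compactly supported, so the inner limit in
\eqref{eq:main} exists and equals
$$
 \iint O_1(a-b)\,O_2\Big(\frac{a+b}2\Big)
 \Big[1-\Big(\frac{\sin\pi(a-b)}{\pi(a-b)}\Big)^2\Big]\rd a\,\rd b ,
$$
whatever the value of $\delta$. The substitution $u=a-b$, $v=(a+b)/2$ has Jacobian
one, and $\int O_2=1$. This gives the right side of \eqref{eq:main}. \qed

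\appendix

\section{Proof of Lemma \ref{lm:cond}}\label{sec:app}

The moments of $\wt\nu$ are bounded by \eqref{diag}. By Herbst's argument
\cite[Section 5.1]{L}, the inequality \eqref{lsi} for the centered measure $\nu$
implies $\nu(|x|\ge t)\le2e^{-t^2/S_0}$ for $t\ge0$. So the moments of $\nu$ are
bounded as well.

By \eqref{HN} we have $\wt h(x)=\EE\,\gamma(x-Y)$ for some random variable $Y$,
where $\gamma$ is the centered Gaussian density of variance $s^2$. The Schwarz
inequality gives $\wt h'(x)^2\le\wt h(x)\,\EE\,[(\gamma')^2/\gamma](x-Y)$. Hence
$$
 \int\frac{(\wt h')^2}{\wt h}\le\int\frac{(\gamma')^2}\gamma=s^{-2}=N^{3/4-\beta}=o(N).
$$

To finish, we show that $(h')^2/h\le Ce^{-cx^2}$. Fourier inversion and
\eqref{four} give $\|h'''\|_\infty\le C$. Fix $y\in\RR$ and let
$t:=\nu([y-1,y+1])^{1/4}\in(0,1]$. For $|v|\le1$, the polynomial
$$
 T(v):=h(y)+th'(y)\,v+\tfrac12t^2h''(y)\,v^2
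$$
differs from $h(y+tv)$ by at most $Ct^3$. Also $\int_{-1}^1h(y+tv)\,\rd v\le t^3$
by the choice of $t$. Thus $\int_{-1}^1|T|\le Ct^3$. All norms on quadratic
polynomials are equivalent, so the coefficients of $T$ are $O(t^3)$. It follows
that $|h'(y)|+|h''(y)|\le Ct$. By the tail bound on $\nu$, we conclude that
$$
 \sup_{|y-x|\le1}\big(|h'(y)|+|h''(y)|\big)\le\Gamma(x):=Ce^{-cx^2}.
$$
Now we use the positivity of $h$, as in Glaeser's inequality \cite{G}. With
$\tau:=-h'(x)/\Gamma(x)\in[-1,1]$, Taylor's formula gives
$$
 0\le h(x+\tau)\le h(x)+\tau h'(x)+\tfrac12\tau^2\Gamma(x)
 =h(x)-\frac{h'(x)^2}{2\Gamma(x)} .
$$
Hence $(h')^2/h\le2\Gamma$, and \eqref{fisher} follows. \qed

\begin{thebibliography}{99}

\bibitem{AGZ} Anderson, G., Guionnet, A., Zeitouni, O.: {\it An introduction to
random matrices.} Cambridge University Press, 2010.

\bibitem{Ba} Bach, V.: Error bound for the Hartree--Fock energy of atoms and
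molecules. {\it Comm. Math. Phys.} {\bf 147} (1992), 527--548.

\bibitem{BoH} Bourgade, P., Huang, J.: Loop equations characterize random matrix
statistics. arXiv:2607.07617.

\bibitem{BH} Br\'ezin, E., Hikami, S.: Correlations of nearby levels induced by a
random potential. {\it Nucl. Phys. B} {\bf 479} (1996), 697--706.

\bibitem{BIPZ} Br\'ezin, E., Itzykson, C., Parisi, G., Zuber, J.-B.: Planar
diagrams. {\it Comm. Math. Phys.} {\bf 59} (1978), 35--51.

\bibitem{D} Deift, P.: {\it Orthogonal polynomials and random matrices: a
Riemann--Hilbert approach.} Courant Lecture Notes {\bf 3}, 1999.

\bibitem{Dyk} Dykema, K.: On certain free product factors via an extended matrix
model. {\it J. Funct. Anal.} {\bf 112} (1993), 31--60.

\bibitem{EPRSY} Erd\H os, L., P\'ech\'e, S., Ram\'{\i}rez, J., Schlein, B.,
Yau, H.-T.: Bulk universality for Wigner matrices. {\it Comm. Pure Appl. Math.}
{\bf 63} (2010), 895--925.

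\bibitem{ERSY} Erd\H os, L., Ram\'{\i}rez, J., Schlein, B., Yau, H.-T.:
Universality of sine-kernel for Wigner matrices with a small Gaussian
perturbation. {\it Electron. J. Probab.} {\bf 15} (2010), 526--603.
arXiv:0905.2089.

\bibitem{ESY1} Erd\H os, L., Schlein, B., Yau, H.-T.: Wegner estimate and level
repulsion for Wigner random matrices. {\it Int. Math. Res. Not.} (2010), 436--479.

\bibitem{ESY2} Erd\H os, L., Schlein, B., Yau, H.-T.: Universality of random
matrices and local relaxation flow. {\it Invent. Math.} {\bf 185} (2011), 75--119.

\bibitem{EY} Erd\H os, L., Yau, H.-T.: {\it A dynamical approach to random matrix
theory.} Courant Lecture Notes {\bf 28}, 2017.

\bibitem{G} Glaeser, G.: Racine carr\'ee d'une fonction diff\'erentiable.
{\it Ann. Inst. Fourier} {\bf 13} (1963), 203--210.

\bibitem{GS} Graf, G. M., Solovej, J. P.: A correlation estimate with applications
to quantum systems with Coulomb interactions. {\it Rev. Math. Phys.} {\bf 6}
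(1994), 977--997.

\bibitem{Hi} Himwich, Z.: Rising GUE eigenvalue process from a fixed level.
arXiv:2604.27619.

\bibitem{J} Johansson, K.: Universality of the local spacing distribution in
certain ensembles of Hermitian Wigner matrices. {\it Comm. Math. Phys.} {\bf 215}
(2001), 683--705.

\bibitem{L} Ledoux, M.: {\it The concentration of measure phenomenon.} American
Mathematical Society, 2001.

\bibitem{M} Mehta, M. L.: {\it Random matrices.} Third edition, Elsevier, 2004.

\bibitem{St} Stam, A. J.: Some inequalities satisfied by the quantities of
information of Fisher and Shannon. {\it Information and Control} {\bf 2} (1959),
101--112.

\bibitem{Su} Sutherland, B.: Quantum many-body problem in one dimension: ground
state. {\it J. Math. Phys.} {\bf 12} (1971), 246--250.

\bibitem{TV1} Tao, T., Vu, V.: Random matrices: universality of local eigenvalue
statistics. {\it Acta Math.} {\bf 206} (2011), 127--204.

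\bibitem{TV2} Tao, T., Vu, V.: The Wigner--Dyson--Mehta bulk universality
conjecture for Wigner matrices. {\it Electron. J. Probab.} {\bf 16} (2011),
2104--2121.

\bibitem{W} Wigner, E.: Characteristic vectors of bordered matrices with infinite
dimensions. {\it Ann. of Math.} {\bf 62} (1955), 548--564.

\end{thebibliography}

\end{document}
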